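\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal mean-field bounds on heterogeneous small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quenched Ising ferromagnet on an arbitrary graph with added sparse,
heterogeneous shortcuts of coupling $J$. We prove that its order parameter lies between
$\kappa\mu$ and $\mu$, where $\mu$ solves the self-consistent equation of Ostilli and
Mendes, $\kappa=\sqrt{(1-t)/(1+2t)}$ and $t=\tanh\beta J$. This holds for every graph,
positive temperature and field, and both constants are optimal. We deduce the exact
critical surface, a condition under which loops leave the critical exponent unchanged, and
graphs of degree at most four that do change it.
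\end{abstract}

\section{Introduction}
A mean-field equation replaces the fluctuating neighbors of a spin by their average. On the
complete graph this is exact. On a sparse random graph it is not, because a typical spin has
few neighbors, and the exact solution involves a whole distribution of cavity fields
\cite{DM}. Nevertheless, for a degree distribution $\mathcal P(k)\sim k^{-\gamma}$,
mean-field arguments give the right exponent of the magnetization: $1/2$ for $\gamma>5$ and
$1/(\gamma-3)$ for $3<\gamma<5$ \cite{SF}. Dommers, Giardin\`a and van der Hofstad proved
these laws for locally tree-like graphs, up to constants that depend on $\mathcal P$
\cite{DGH}. Annealed networks \cite{Ann} and, recently, critical fluctuations on sparse
random graphs \cite{PS} have also been treated rigorously. General theorems on the accuracy
of mean-field theory, on the other hand, control an additive error in the free energy, which
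is small only when degrees are large \cite{MF}.

Much less is established when there are short loops. Cavity and replica methods cover a ring
with shortcuts \cite{Ring} and networks whose motifs are arranged as a hypertree
\cite{Yoon}, and scaling arguments cover lattices with few shortcuts \cite{Hastings}. The
most general proposal is due to Ostilli and Mendes \cite{OM} (see also \cite{OM08,OFM}). For
any graph with scale-free shortcuts, they write a scalar equation for the order parameter in
terms of the magnetization of the graph without shortcuts. They conclude that loops never
change the critical exponents, as long as the degrees of the underlying graph are not
heterogeneous. Two questions remain. First, their equation comes from an effective theory
which is approximate in the ordered phase, where the exponent is defined. \emph{How far can
its solution be from the true order parameter?} Second, the argument of \cite{OM} bounds the
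right-hand side of the equation within a constant factor, whereas for $\gamma>3$ the exponent
is set by a subleading term. \emph{When are loops really irrelevant?}

In this Letter we settle the first question. The ratio of the true order parameter to the
mean-field one always lies in an interval that depends only on the shortcut coupling, and we
find the smallest such interval. Nothing is assumed about the underlying ferromagnet: it may
be dense, scale-free, or at its own critical point. We know of no earlier bound of this kind,
even without an underlying graph. Since the error is multiplicative, the bound remains
informative up to the transition. We use it to obtain the critical surface, to prove
robustness when the local susceptibilities are bounded, and to show that bounded degrees
alone do not suffice.

\section{Ising model on graphs with shortcuts}
Take $N$ spins $\sigma_i=\pm1$ with arbitrary couplings $J_{0;ij}\ge0$, which may depend on
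$N$. As in \cite{OM} we call this the \emph{pure model}. Any realization of a diluted graph
is one such choice. Fields are measured in units of $T=1/\beta$, so that a field $b=\{b_i\}$
contributes the factor $\exp\sum_ib_i\sigma_i$. We write $m_{0i}(b)$ for the magnetization
of site $i$ in the pure model.

Fix $c>0$ and weights $p_i\ge0$ with $\sum_ip_i=1$, and put
\[
\ell=cN,\qquad w_i=\ell p_i,\qquad x_{ij}=\ell p_ip_j,\qquad [a]=\sum_ip_ia_i .
\]
In formulas, $[a]$ will always denote this weighted average. Each pair $i<j$ independently
receives a shortcut ($c_{ij}=1$) with probability $P_{ij}$. We assume only that
\begin{equation}\label{hyp}
|P_{ij}-x_{ij}|\le\min(x_{ij},x_{ij}^2),\qquad
\pi(A):=\sup_N\sum_{i:\,w_i>A}p_i\to0\quad(A\to\infty).
\end{equation}
The first condition allows $P=1-e^{-x}$, $\min(x,1)$ and $x/(1+x)$. The second holds, for
instance, in the static model \cite{Goh}, $p_i\propto i^{-1/(\gamma-1)}$, for every
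$\gamma>2$. With $J>0$ and $h>0$, the model and its order parameter are
\begin{equation}\label{model}
-\beta H=\beta\sum_{i<j}(J_{0;ij}+Jc_{ij})\sigma_i\sigma_j+h\sum_i\sigma_i,\qquad
m(h)=\sum_ip_i\,\overline{\av{\sigma_i}},
\end{equation}
where the bar is the quenched average over the shortcuts.

\section{Self-consistent equation}
Let $t=\tanh\beta J\in(0,1)$. The equation of \cite{OM} reads
\begin{equation}\label{sc}
\mu=\Phi_h(\mu),\qquad \Phi_h(x)=\sum_ip_i\,m_{0i}(\{h+txw_j\}).
\end{equation}
The function $\Phi_h$ is increasing and concave, with $\tanh h\le\Phi_h\le1$, so there is a
unique solution $\mu(h)>0$. Our main result is the following.

\medskip\noindent
\textbf{Theorem.} \emph{Fix $c,t,h$ and assume (\ref{hyp}). As $N\to\infty$,}
\begin{equation}\label{main}
\kappa\,\mu(h/\kappa)-o(1)\;\le\;m(h)\;\le\;\mu(h)+o(1),\qquad
\kappa=\sqrt{\frac{1-t}{1+2t}},
\end{equation}
\emph{uniformly in the couplings $J_{0;ij}\ge0$. In particular $m(h)/\mu(h)$ lies
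asymptotically between $\kappa$ and $1$. For no $t$ can either of these constants be
improved.}
\medskip

The proof also shows that the total magnetization $\sum_i\overline{\av{\sigma_i}}$ is
asymptotically between $\kappa/(1+t)$ and $1$ times its mean-field value
$\sum_im_{0i}(h+t\mu w)$. Note that the two sides of (\ref{main}) have the same linear
response. Thus, whenever $\lim_N\mu(h)=\tilde\chi h+o(h)$, the susceptibility $\tilde\chi$
is exact.

The next three sections prove (\ref{main}). We first replace the shortcuts by independent
random fields, and then compare these fields with their mean. The constant $1$ is optimal
because $m,\mu\to1$ as $h\to\infty$. The optimality of $\kappa$ is our first example below.

\section{Correlation inequalities}
For any ferromagnet in fields $b_i\ge0$, let $M_i=\av{\sigma_i}$, $C_{ij}=\partial_jM_i$ and
$U_{ijk}=\partial_kC_{ij}$, where $\partial_j=\partial/\partial b_j$. By the Griffiths
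inequalities, averages of products of spins are nonnegative and increase with all fields and
couplings \cite{GKS}. By the GHS inequality, $U_{ijk}\le0$ \cite{GHS}.

A \emph{pin} of strength $u\in[0,1)$ at $j$ is a factor $1+u\sigma_j$ in the Boltzmann
weight, that is, an extra field $\artanh u$. A shortcut is a factor $1+t\sigma_j\sigma_k$.
Adding one or the other changes $M_i$ by
\begin{equation}\label{add}
\frac{uC_{ij}}{1+uM_j}
\qquad\text{or}\qquad
t\,\frac{M_kC_{ij}+M_jC_{ik}+U_{ijk}}{1+tM_jM_k+tC_{jk}} .
\end{equation}
The first change is between $0$ and $C_{ij}$, and the second between $0$ and $C_{ij}+C_{ik}$.

We need a stronger form of GHS: the effective field $\lambda_i=\artanh M_i$ obeys
\begin{equation}\label{conc}
0\le\partial_j\lambda_i\le1,\qquad\partial_j\partial_k\lambda_i\le0 .
\end{equation}
This is an inequality of Lebowitz type \cite{Leb}, and it follows from the four-replica
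argument of Ellis and Monroe \cite{EM}. We have $\partial_i\lambda_i=1$ and, for $j,k\ne i$,
\[
\partial_j\lambda_i=\tfrac12(M_j^+-M_j^-),\qquad
\partial_j\partial_k\lambda_i=\tfrac12(C^+_{jk}-C^-_{jk}),
\]
where $\pm$ means conditioning on $\sigma_i=\pm1$. This gives the first claim. For the
second, take independent replicas $\sigma^1,\sigma^3$ of the $+$ system and
$\sigma^2,\sigma^4$ of the $-$ system. At each site define $\xi^1,\dots,\xi^4$ by the
orthogonal transformation with rows
\[
\tfrac12(1,1,1,1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(-1,1,1,-1).
\]
The pair interactions remain ferromagnetic. The field terms become
$2b_j\xi_j^1+2K_{ij}\xi_j^2$, where $K_{ij}\ge0$ is the coupling to $i$ in units of $T$. The
vector $\xi_j$ ranges over the eight points $\pm2$ on the axes and the eight points of
$\{\pm1\}^4$ with product $+1$, so every monomial in it has a nonnegative sum. Expanding the
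Boltzmann weight gives $0\le\av{\xi^3_j\xi^4_k}=\frac12(C^-_{jk}-C^+_{jk})$, as required.

Since $\lambda_i$ vanishes at $b=0$, (\ref{conc}) implies
$\sum_jb_j\partial_j\lambda_i\le\lambda_i$, that is,
\begin{equation}\label{star}
\sum_jC_{ij}b_j\le(1-M_i^2)\artanh M_i\le M_i\left(1-\tfrac23M_i^2\right).
\end{equation}
By (\ref{star}), the derivative of $L^2/M_i(Lb)^2$ with respect to $L$ is at least $4L/3$.
Hence
\begin{equation}\label{scale}
\frac{M_i(Lb)}{L}\le\frac{M_i(b)}{\sqrt{1+\frac23(L^2-1)M_i(b)^2}},\qquad L\ge1 .
\end{equation}

We also use four standard facts about a Poisson process of finite intensity $\Lambda$
\cite{LP}. Let $Y$ be a bounded functional and $\delta_eY$ its change when the point $e$ is
added. If $\Lambda$ depends linearly on a parameter $\theta$, then
$\partial_\theta\E Y=\int\E\,\delta_eY\,\partial_\theta\Lambda(de)$. Next,
$\operatorname{Var}Y\le\int\E(\delta_eY)^2\Lambda(de)$ (Poincar\'e). The mean of a sum over
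the points $e$ is the $\Lambda$-integral of the mean summand, computed with $e$ added
(Mecke). Finally, increasing functionals are positively correlated (Harris).

\section{Reduction to random fields}
We begin with a slightly modified model. The number of shortcuts between $i$ and $j$ is
Poissonian with mean $x_{ij}$, and the field is $b_i=h+\varepsilon w_i$ with
$\varepsilon>0$. For any configuration of shortcuts and pins,
\begin{equation}\label{sums}
\sum_jw_jC_{ij}\le\frac1\varepsilon,\qquad
\sum_{j,k}w_jw_k|U_{ijk}|\le\frac4{\varepsilon^2}.
\end{equation}
The first bound follows from (\ref{star}). For the second, write the partition function as
$Z^+e^{b_i}+Z^-e^{-b_i}$. By the Lee--Yang theorem \cite{LY}, neither it nor $Z^+$ vanishes
when all fields have positive real part. In that region, therefore, $|Z^-|\le|Z^+|$ and
$\operatorname{Re}M_i>0$. So $M_i(b+zw)$ is analytic with positive real part for
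$|z|<\varepsilon$. Carath\'eodory's inequality bounds its second derivative at $0$ by
$4M_i/\varepsilon^2$ in modulus, and all $U_{ijk}$ have the same sign.

Let $\hat\nu=\sum_kp_k\delta_{M_k}$ be the weighted empirical law of the magnetizations, and
let $\nu$ be its mean in the modified model. For $0\le\theta\le1$ consider the system with
shortcut intensities $\theta x_{jk}$ and, at each $j$, a Poissonian number of pins of mean
$(1-\theta)w_j$. The pins have independent strengths $u=tX$ with $X\sim\nu$. At $\theta=1$
this is the modified model, and at $\theta=0$ it is the pure model in independent random
fields. Trading links for fields in this way is a device from diluted spin glasses
\cite{FL}. Here we apply it to single magnetizations.

Let $\mathcal F$ be the set of functions $\varphi$ on $[0,\infty)$ such that $\varphi$ and
$\varphi'$ are $1$-Lipschitz. Put
$\|\nu-\nu'\|=\sup_{\mathcal F}|\int\varphi\,d(\nu-\nu')|$ and
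$d(\theta)=\sup_{i,\varphi\in\mathcal F}|\E_\theta\varphi(M_i)-\E_1\varphi(M_i)|$. We claim
that, for $\ell\ge1$,
\begin{equation}\label{cavity}
d(0)\le\eta:=\frac{13\,e^{3/\varepsilon}}{\varepsilon^2\sqrt\ell}.
\end{equation}

By (\ref{add}), a shortcut $(j,k)$ changes $M_i$ by the sum of the changes due to a pin
$tM_k$ at $j$ and to a pin $tM_j$ at $k$, up to an error
$|U_{ijk}|+C_{jk}(C_{ij}+C_{ik})$. The same holds for $\varphi(M_i)$, with the additional
error $C_{ij}C_{ik}$. We sum over ordered pairs with weight $w_jw_k/2\ell$; the terms $j=k$
may be included, since a self-loop has no effect. Using (\ref{sums}) we get
\[
\Big|\partial_\theta\E_\theta\varphi(M_i)-\E_\theta\!\int\!\psi\,d(\hat\nu-\nu)\Big|
\le\frac4{\varepsilon^2\ell},\qquad
\psi(x)=\sum_jw_j\Big\{\varphi\Big(M_i+\frac{txC_{ij}}{1+txM_j}\Big)-\varphi(M_i)\Big\}.
\]
Again by (\ref{sums}), $\varepsilon\psi/3\in\mathcal F$. The integral is thus at most
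$(3/\varepsilon)\|\hat\nu-\nu\|$ in modulus.

Next we show that $\hat\nu$ is self-averaging. If $g$ is $1$-Lipschitz, a shortcut changes
$\int g\,d\hat\nu$ by at most $2/(\varepsilon\ell)$ and a pin by at most
$1/(\varepsilon\ell)$. By the Poincar\'e inequality its variance is at most
$2/(\varepsilon^2\ell)$. For $0\le x\le1$ we can write
$\varphi(x)=\varphi(0)+\varphi'(0)x+\int_0^1\varphi''(z)(x-z)_+dz$, and so
$\E_\theta\|\hat\nu-\E_\theta\hat\nu\|\le3/(\varepsilon\sqrt\ell)$. Also
$\|\E_\theta\hat\nu-\nu\|\le d(\theta)$ by the definition of $\nu$. Altogether
\[
d(\theta)\le\frac{13}{\varepsilon^2\sqrt\ell}+\frac3\varepsilon\int_\theta^1d(\theta')\,d\theta',
\]
and Gronwall's lemma gives (\ref{cavity}).

\section{Random fields versus mean fields}
We now work at $\theta=0$. Put $y_i=\E M_i$ and
\[
m_\varepsilon=\int x\,d\nu,\qquad q=\int x^2d\nu,\qquad
s=\E u=tm_\varepsilon,\qquad\rho=\frac{\E u^2}{\E u}=\frac{tq}{m_\varepsilon}\le t .
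\]
Thus $\rho$ is the mean of $u$ under its size-biased law. By (\ref{cavity}),
\begin{equation}\label{fix}
\big|[y]-m_\varepsilon\big|\le\eta,\qquad\big|[\E M^2]-q\big|\le2\eta .
\end{equation}
We derive three inequalities that involve the law of $u$ only through $s$ and $\rho$.

\paragraph{First moment.}
Let $\alpha_j=1/(1+\rho y_j)$ and $b'_j=b_j+sw_j\alpha_j$. Then
\begin{equation}\label{first}
g_i:=m_{0i}(b')\;\le\;y_i\;\le\;f_i:=m_{0i}(b+sw).
\end{equation}
To see this, lower the pin intensities to $(1-r)w_j$ while adding fields $rsw_ja_j$, for
$0\le r\le1$. By (\ref{add}) the mean magnetizations $y_i(r)$ obey
\[
\dot y_i=\sum_jw_j\,\E\Big\{C_{ij}\Big(sa_j-\E_u\frac{u}{1+uM_j}\Big)\Big\}.
\]
For $a_j=1$ this is nonnegative, which proves the upper bound. Now take $a_j=\alpha_j$.
Jensen's inequality for the size-biased law gives $\E_u\{u/(1+uM_j)\}\ge s/(1+\rho M_j)$.
Both $C_{ij}$ and $1/(1+\rho M_j)$ decrease when pins are added, so by the Harris and Jensen
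inequalities $\E\{C_{ij}/(1+\rho M_j)\}\ge\E C_{ij}/(1+\rho y_j(r))$. Hence
$\dot y_i\le\ell\max_j(y_j(r)-y_j)_+$, and Gronwall's lemma gives $y_i(1)\le y_i$.

\paragraph{Loss due to fluctuations.}
Let $C'$ be the matrix $C$ of the pure model in the field $b'$. Since
$1-\alpha_j=\rho y_j\alpha_j$, GHS gives $f_i-g_i\le s\rho\sum_jC'_{ij}w_jy_j\alpha_j$. The
matrix $p_iw_jC'_{ij}$ is symmetric and nonnegative, and
$(y_i-y_j)(\alpha_i-\alpha_j)\le0$. Therefore
\[
[f-g]\le s\rho\sum_{i,j}p_iw_jC'_{ij}\,y_j\alpha_j
\le s\rho\sum_{i,j}p_iw_jC'_{ij}\,y_i\alpha_j
\le\rho\,\big[y\,g\,(1-\tfrac23g^2)\big],
\]
where the last step uses $sw_j\alpha_j\le b'_j$ and (\ref{star}). The function
$g+\rho yg(1-\frac23g^2)$ increases with $g$ for $0\le g\le1$. As $g_i\le y_i$, we obtain
\begin{equation}\label{loss}
[f-y]\le\rho\,\big[y^2(1-\tfrac23y^2)\big].
\end{equation}

\paragraph{Second moment.}
Write $y\oplus u=(y+u)/(1+yu)$, which is increasing and concave in each variable. We claim
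that
\begin{equation}\label{second}
\E M_i^2\le y_i\,(y_i\oplus\rho)\le\rho y_i+(1-\rho^2)y_i^2 .
\end{equation}
Insert the pins at independent uniform times. Then $M_i=m_{0i}(b)+\sum_e\Delta_e$, where the
pin $e$, of strength $u$ at $j$, contributes $\Delta_e=uC_{ij}/(1+uM_j)$ evaluated with the
earlier pins. By Mecke's formula,
\[
\E\Big\{M_i\sum_e\Delta_e\Big\}=\int\E\{\Delta_eM_i^e\}\,\Lambda(de),
\]
where $M_i^e$ is the final magnetization with $e$ added. By (\ref{conc}),
$M_i^e\le M_i\oplus u$. Now $\Delta_e$ decreases and $M_i\oplus u$ increases when pins are
added, so the Harris and Jensen inequalities bound the integrand by
$(y_i\oplus u)\,\E\Delta_e$. Moreover $\E\Delta_e/u$ decreases with $u$, while $y_i\oplus u$
increases. They are thus negatively correlated under the size-biased law, and by concavity
the integral is at most
$(y_i\oplus\rho)\int\E\Delta_e\,\Lambda(de)=(y_i\oplus\rho)(y_i-m_{0i}(b))$. Adding
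$m_{0i}(b)\,y_i\le m_{0i}(b)\,(y_i\oplus\rho)$ proves (\ref{second}).

\paragraph{The constant $\kappa$.}
Put $\omega=t/(1-t)$, so that $\kappa^{-2}=1+3\omega$, and let $R(y)=y/\sqrt{1+2\omega y^2}$.
For $y>0$ we have the elementary inequality
\begin{equation}\label{elem}
y-R(y)\ge\rho y^2\left(1-\tfrac23y^2\right)+\rho\Big\{(1-\rho^2)y^2-\frac{\rho y}\omega\Big\}.
\end{equation}
Indeed, let $z=\omega y^2$, $v=\rho y$ and $\zeta=z/(1+\frac32z)$. Since
$(1+\frac12z)^2(1+2z)\ge(1+\frac32z)^2$, we have $1-R(y)/y\ge\zeta$. Also
$\rho^2/\omega=v^2/\zeta-\frac32v^2$. Hence
\[
1-\frac{R(y)}y+\frac{\rho^2}\omega\ge2v-\tfrac32v^2\ge v\left(2-\tfrac23y^2-\rho^2\right),
\]
because $\frac32\rho y\le\frac23y^2+\rho^2$. Multiplying by $y$ gives (\ref{elem}).

Self-consistency makes the brace in (\ref{elem}) almost nonnegative on average. By
(\ref{second}), (\ref{fix}) and $1+1/\omega=1/t$,
\begin{equation}\label{brace}
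(1-\rho^2)[y^2]-\frac\rho\omega[y]\ge[\E M^2]-\frac q{m_\varepsilon}[y]\ge-3\eta .
\end{equation}
We now use, in turn, (\ref{scale}) with $L=1/\kappa$, the bounds $R'\le1$ and $f_i\ge y_i$,
and then (\ref{loss}), (\ref{elem}) and (\ref{brace}):
\[
\kappa\,\Phi_{h/\kappa}(m_\varepsilon/\kappa)\le[R(f)]\le[R(y)]+[f-y]\le[y]+3\eta
\le m_\varepsilon+4\eta .
\]
In the other direction, (\ref{first}) gives
$m_\varepsilon-\eta\le[f]=\Phi_h(m_\varepsilon+\varepsilon/t)$. By concavity, $x-\Phi_h(x)$
has the sign of $x-\mu(h)$ and modulus at least $|x-\mu(h)|\tanh h$. Therefore
\begin{equation}\label{finite}
\kappa\,\mu(h/\kappa)-\frac{4\eta}{\tanh h}\le m_\varepsilon
\le\mu(h)+\frac{\eta+\varepsilon/t}{\tanh h}.
\end{equation}

\paragraph{Return to the original model.}
By (\ref{hyp}), the Poissonian shortcuts can be coupled to the original ones so that the mean
number of discrepancies is at most
$3\sum_{i<j}\min(x_{ij},x_{ij}^2)\le3A^2+3\ell\pi(A)$ for every $A$. This number is $o(N)$.
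By (\ref{star}), $\sum_iC_{ij}\le1/h$. So each discrepancy changes the vector $\{M_i\}$ by at
most $2/h$ in the sum norm, and removing the field $\varepsilon w$ changes it by at most
$\varepsilon\ell/h$. Treating separately the sites with $w_i>A$, we find
\[
|m(h)-m_\varepsilon|\le A\varepsilon/h+\pi(A)+o(1).
\]
We let $N\to\infty$, then $\varepsilon\to0$, then $A\to\infty$, and (\ref{finite}) becomes
(\ref{main}). No estimate involved the $J_{0;ij}$. The statement on the total magnetization
follows in the same limits from (\ref{cavity}) and (\ref{first}), because
$\alpha_j\ge1/(1+t)$ and $m_{0i}(ab)\ge a\,m_{0i}(b)$ for $0\le a\le1$.

\section{Critical surface}
Let $F_N(s)=[m_0(sw)]$. These functions are bounded, concave in $s$ and increasing in $s$ and
$\beta$. Passing to a subsequence if necessary, we may suppose that $F_N\to F$. For $s>0$ we
have $F(s)\ge\frac12\tanh(sc/2)>0$. By (\ref{scale}), for each $L>1$ there is $a_L>0$ with
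\begin{equation}\label{strict}
F_N(Ls)/L\le F_N(s)-a_L\,[m_0(sw)^3]\le F_N(s)-a_LF_N(s)^3 .
\end{equation}
So $F(s)/s$ is strictly decreasing. Let $\Xi\le\infty$ be its limit as $s\to0$, and let
$\mu\ge0$ be the largest solution of $\mu=F(t\mu)$. By (\ref{star}),
$0\le\Phi_h(x)-F_N(tx)\le h/(ctx)$. Hence $\mu(h)\to\mu$ when $N\to\infty$ and then $h\to0$.
From now on $m$ denotes the spontaneous order parameter, that is, any limit point of $m(h)$
in the same limits. The theorem gives
\begin{equation}\label{surface}
\kappa\mu\le m\le\mu,\qquad\text{and}\qquad m>0\iff t\,\Xi>1 .
\end{equation}
The critical surface is thus $t\,\Xi=1$ for every pure model, and $m=0$ on it.

To compute $\Xi$, let $G_{ij}=\av{\sigma_i\sigma_j}_0$ in the pure model at zero field, and
define
\[
W_i=\sum_jG_{ij}w_j,\qquad D_N(s)=[W]-F_N(s)/s .
\]
One may think of $W_i$ as the degree of $i$ dressed by the short-range correlations, while
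$D_N$ is the nonlinear part of the response. For any pure model,
\begin{equation}\label{D}
\frac1{5\ell}\sum_iw_iW_i\min(1,s^2W_i^2)\le D_N(s)\le\frac1\ell\sum_iW_i^2\min(1,s^2W_i^2).
\end{equation}

The lower bound follows from $m_{0i}(sw)\le\tanh(sW_i)$, a consequence of (\ref{conc}), and
from $1-z^{-1}\tanh z\ge\frac15\min(1,z^2)$. For the upper bound, note that
$G_{ij}-G_{ik}G_{kj}$ is the covariance of $\sigma_i$ and $\sigma_j$ given $\sigma_k=1$. By
GHS it is at most their correlation with site $k$ deleted. Deleting one at a time the sites
of $B=\{k:sW_k>1\}$ therefore lowers $\ell[W]=\sum_{ij}w_iw_jG_{ij}$ by at most
$\sum_{k\in B}W_k^2$. In the remaining system let $S=\sum_{i\notin B}w_i\sigma_i$, with
zero-field cumulants $u_2$ and $u_4$. The Lee--Yang factorization
$\av{e^{sS}}=\prod_n(1+s^2/z_n^2)$, with real $z_n$ \cite{LY}, and Griffiths' inequality give
\[
\ell F_N(s)\ge\sum_n\frac{2s}{z_n^2+s^2}\ge su_2-\frac{s^3}6|u_4| .
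\]
Aizenman's tree bound \cite{Aiz} states that the fourth cumulant of four spins
$i_1,\dots,i_4$ is at most $2\sum_k\prod_nG_{i_nk}$ in modulus. So
$|u_4|\le2\sum_{k\notin B}W_k^4$, and (\ref{D}) follows.

If the empirical laws of the $W_i^2$ are uniformly integrable, (\ref{D}) shows that
$D_N(s)\to0$ as $s\to0$, uniformly in $N$. Then
\begin{equation}\label{Xi}
\Xi=\lim_N\,[W]=\lim_N\,cN\sum_{i,j}G_{ij}p_ip_j ,
\end{equation}
which proves the formula of \cite{OM} for undiluted graphs. Some such condition is needed.
Already for $J_0=0$, a single site with $w_i=\sqrt N$ shifts $[W]$ by $1/c$ and leaves $F$
unchanged.

\section{Critical behavior}
We now show that loops do not change the exponent of $m$ if, near the transition and for all
$N$,
\begin{equation}\label{chi}
\max_i\sum_jG_{ij}\le\chi_*<\infty .
\end{equation}
The hubs may be placed on the graph in any way. The function $\Psi(x)=2x^4/(1+x^2)$ is convex
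and lies between $x^2\min(1,x^2)$ and twice that. The rows and columns of $G/\chi_*$ sum to
at most $1$, so Jensen's inequality gives
$\sum_i\Psi(sW_i)\le\sum_j\Psi(s\chi_*w_j)\le\chi_*^4\sum_j\Psi(sw_j)$. Since also
$W_i\ge w_i$, (\ref{D}) yields
\begin{equation}\label{robust}
\tfrac15\,\big[w\min(1,s^2w^2)\big]\le D_N(s)\le2\chi_*^4\,\big[w\min(1,s^2w^2)\big].
\end{equation}
Up to constants, the nonlinear response does not depend on the pure model at all.

Suppose that the empirical law of the $w_i$ converges, together with its second moment, to a
law with $\Pr(w>x)\asymp x^{1-\gamma}$ and $\gamma>3$. Here $\asymp$ means equality up to
bounded factors. Then (\ref{Xi}) holds, and $D=\lim D_N$ is of order $s^{\gamma-3}$,
$s^2\ln(1/s)$ or $s^2$ for $\gamma<5$, $\gamma=5$ or $\gamma>5$. With $\tau=t\,\Xi-1>0$, the
equation $\mu=F(t\mu)$ reads $tD(t\mu)=\tau$. By (\ref{surface}), as $\tau\to0$,
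\begin{equation}\label{exp}
m\asymp
\begin{cases}
\tau^{1/(\gamma-3)}, & 3<\gamma<5,\\
\big(\tau/\ln(1/\tau)\big)^{1/2}, & \gamma=5,\\
\tau^{1/2}, & \gamma>5.
\end{cases}
\end{equation}
If $\sum_jJ_{0;ij}\le\bar J$ for all $i$, then $\tau\asymp\beta-\beta_c$. Indeed, zero-field
fourth cumulants are nonpositive \cite{Leb}, whence
$0\le\partial_\beta[W]\le\ell^{-1}\sum_{j,k}J_{0;jk}W_jW_k\le\bar J\chi_*^2[w]$.

In the anomalous cases (\ref{sc}) also gives the exact amplitude:
\begin{equation}\label{amp}
m/\mu\to1\quad\text{as }\tau\to0,\qquad3<\gamma\le5 .
\end{equation}
Switching on the fields one at a time in (\ref{add}) shows that
$\tanh(sw_i)\le m_{0i}(sw)\le\sum_jG_{ij}\tanh(sw_j)$. For increasing $\phi$ we have
$\sum G_{ij}w_i\phi(w_j)\le\sum G_{ij}w_j\phi(w_j)$, so H\"older's inequality gives
\begin{equation}\label{mom}
[\tanh^n(sw)]\le[m_0(sw)^n]\le\chi_*^n\,[\tanh^n(sw)],\qquad n\ge1 .
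\end{equation}
For $n=1$ this is essentially the inequality of \cite{OM}, from which we borrow the
rearrangement step. Let $Q_n=\lim_N[\tanh^n(sw)]$ at $s=tm$. In the limit, (\ref{loss}),
(\ref{brace}) and $y_i\le f_i$ give $F(tm)\le m+\omega\chi_*^4Q_2^2/m$. Then by
(\ref{strict})
\[
F(Ltm)/L\le m+\omega\chi_*^4Q_2^2/m-a_LQ_3 .
\]
Here $Q_3\asymp sD(s)$, while $Q_2$ is of order $s^{\gamma-2}$, $s^2\ln(1/s)$ or $s^2$ for
$\gamma<4$, $\gamma=4$ or $\gamma>4$. For $3<\gamma\le5$ this means $Q_2^2/s=o(Q_3)$. So for
any $L>1$ and small $\tau$ we have $F(Ltm)\le Lm$, that is, $\mu\le Lm$. This proves
(\ref{amp}).

If instead the limit law has $2<\gamma<3$, (\ref{mom}) gives $F(s)\asymp s^{\gamma-2}$. The
system is then ordered at all temperatures. Since $\kappa=1-O(1/T)$, at high temperature
$m=\mu\,(1-O(1/T))\asymp T^{-(\gamma-2)/(3-\gamma)}$.

\section{Examples}
\paragraph{The Erd\H{o}s--R\'enyi graph attains $\kappa$.}
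Let $J_0=0$ and $p_i=1/N$. Fix $t$ and let $\tau=ct-1$ decrease to $0$. Then
$\mu=\tanh(ct\mu)$ gives $\mu^2\sim3\tau$, and $m\asymp\mu$ by (\ref{surface}). Taking limits
in (\ref{cavity}) along a subsequence, we get $m=\E X$, where $X\ge0$ has the same law as
$\tanh\sum_k\artanh(tX_k)$. The sum runs over a Poissonian number, of mean $c$, of
independent copies of $X$. Let $S=\sum_ktX_k$, whose cumulants are $k_n=ct^n\E X^n$. We have
$X\le S$, and for $n\ge2$ the factor $ct^n$ stays below $1$ by a fixed margin. By induction,
$\E X^n\le\E S^n=O(m^n)$. Now $X=S-\frac13\{S^3-\sum_k(tX_k)^3\}+O(S^5)$, so that, with
$q=\E X^2$,
\[
m=k_1-k_1k_2-\tfrac13k_1^3+O(m^5),\qquad q=k_1^2+k_2+O(m^4).
\]
Since $k_1=(1+\tau)m$ and $k_2=(1+\tau)tq$, we find $q\sim m^2/(1-t)$ and
\[
\tau\sim m^2\Big(\frac t{1-t}+\frac13\Big)=\frac{m^2}{3\kappa^2}.
\]
Thus $m/\mu\to\kappa$, which completes the proof of the theorem.

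\paragraph{Lattices.}
Let the pure model be a cube of $\mathbb Z^d$ with nearest-neighbor coupling $J_0>0$ and free
boundary. Assign the weights of the static model, with $\gamma>3$, to its sites in any order.
Above the critical temperature of the lattice, its susceptibility $\chi_0$ is finite, and it
diverges as that temperature is approached \cite{ABF}. In this range (\ref{chi}) holds with
$\chi_*=\chi_0$. The weights are bounded below by some $w_*>0$, so $\Xi\ge w_*^2\chi_0/c$.
The transition therefore lies strictly inside this range, and (\ref{exp}) and (\ref{amp})
hold in every dimension.

\paragraph{Bounded degrees do not imply robustness.}
Let $p_i=1/N$, and let the pure model consist of disjoint square pieces of $\mathbb Z^2$. Let
$k$ be the number of sites in the piece containing a random site. Suppose that its law
converges, together with its mean, to a law with $\Pr(k>x)\asymp x^{2-a}$, where $3<a<5$. The
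underlying degrees are at most four, the total degrees have Poissonian tails, and the pure
susceptibility $\chi_0=\lim N^{-1}\sum_{ij}G_{ij}\le\E k$ is finite.

Fix $\beta J_0$ so large that, by the Peierls argument, $G_{ij}\ge1/2$ within every piece.
Then $W_i\ge ck/2$, and (\ref{D}) bounds $D$ from below. For an upper bound, take
$S=c\sum\sigma_i$ over one piece. Its mean in the field $sw$ is
$\av{S\sinh sS}_0/\av{\cosh sS}_0\ge s\av{S^2}_0/\cosh(sck)$. The piece thus contributes at
most $c^2k^2\min(1,s^2c^2k^2)$ to $\ell D_N$. Hence $\Xi=c\chi_0$ and
$D(s)\asymp\E\{k\min(1,s^2k^2)\}\asymp s^{a-3}$. As $c$ decreases to $c_c=1/(t\chi_0)$,
\begin{equation}
m\asymp(c-c_c)^{1/(a-3)} .
\end{equation}
Every exponent above $1/2$ occurs, whereas the robustness statement of \cite{OM,OFM} predicts
$1/2$. Large ordered pieces act as hubs. Networks with power-law community sizes were studied
for percolation in \cite{HCM}.

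\paragraph{Diluted triangles.}
Let $p_i=1/N$ and take disjoint triangles in which each link is kept with probability $r$.
Put $v=\tanh\beta J_0$ and $\phi(v)=(v+v^2)/(1+v^3)$. Averaging $G_{12}$ over the three
links, (\ref{Xi}) gives the critical surface
\[
ct\,\big\{1+2rv+2r^2v^2-2r^3v^3\phi(v)\big\}=1 .
\]
In \cite{OM} dilution is absorbed into an effective coupling, $v\to rv$, which gives
$\phi(rv)$ in place of $\phi(v)$. For $0<r<1$ that rule is therefore not exact in the
presence of loops. Equation (\ref{sc}) must be applied to the diluted graph itself.

\section{Conclusions}
For any ferromagnet with heterogeneous shortcuts, one scalar equation determines the quenched
order parameter within the factor $\sqrt{(1-t)/(1+2t)}$. Loops and hubs cannot make its
relative error larger than it is on the critical Erd\H{o}s--R\'enyi graph. The threshold and
the exponent of $m$ are thereby reduced to the response of the pure model to a deterministic
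field, and (\ref{D}) bounds this response by the dressed degrees $W_i$. The optimal factor
vanishes as $t\to1$, so the equation cannot be trusted for the order parameter in the
percolation limit. Our proof uses both the positivity of the couplings and the product form
of $x_{ij}$. We do not know whether similar bounds hold for spin glasses or for
degree-correlated shortcuts.

\end{document}
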